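\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rmk}{Remark}

\title[Connecting orbits for the Allen--Cahn functional on spheres]{Reflections and connecting orbits for the Allen--Cahn functional on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the gradient flow of the Allen--Cahn energy on $S^n$, $n\geq2$, for every $\e$ for which nonconstant critical points exist. We prove that every critical point other than $\pm1$ which is invariant under $n+1$ independent reflections is joined to every ground state by an eternal solution, whatever its energy, index and nullity. Without symmetry, we show that critical points of index one are ground states and, for analytic potentials, that all higher critical points descend to a ground state along a finite chain of flow lines. As an application, a least-area Clifford hypersurface is joined to every equator by an eternal Brakke flow.
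\end{abstract}

\maketitle

\section{Introduction}

Morse theory describes a functional through two kinds of data: its critical points, and the gradient lines that run between them. Consider the \emph{Allen--Cahn energy} on the round sphere $S^n\subset\R^{n+1}$, $n\geq2$,
\[E_\e(u)=\int_{S^n}\left(\frac{\e}{2}|\nabla u|^2+\frac1\e W(u)\right),\]
where $W$ is a double-well potential such as $W(s)=(1-s^2)^2/4$ (see Section \ref{subsec:phase}). Its critical points are the solutions of
\begin{equation}\label{AC}\tag{AC}
\Delta u-\e^{-2}W'(u)=0,
\end{equation}
and have been much studied because of their ties with minimal hypersurfaces. Its gradient lines are the eternal solutions of
\begin{equation}\label{PAC}\tag{PAC}
\partial_tw=\Delta w-\e^{-2}W'(w),
\end{equation}
and far less is known about them. We say that a solution $w\colon S^n\times\R\to[-1,1]$ of \eqref{PAC} \emph{connects $u$ to $v$} if it converges smoothly to $u$ as $t\to-\infty$ and to $v$ as $t\to+\infty$.

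Nonconstant solutions of \eqref{AC} exist exactly when $\e<\e_1:=(|W''(0)|/n)^{1/2}$. Those of least energy are called \emph{ground states}. They form a sphere $\{v_e\mid e\in S^n\}$, where $v_e$ is the solution that is positive on the hemisphere centered at $e$ and odd across its boundary \cite{CGGM}. This article is about which critical points can be connected to them.

\subsection*{Connecting orbits at low energy}
For small $\e$, each minimal Clifford hypersurface
\[T_{p,q}=S^p\Big(\sqrt{\tfrac{p}{n-1}}\Big)\times S^q\Big(\sqrt{\tfrac{q}{n-1}}\Big)\subset S^n,\qquad p,q\geq1,\quad p+q=n-1,\]
is approximated by a solution of \eqref{AC} with the same symmetries \cite{CajuGaspar,H}. In $S^3$, J.~Chen and P.~Gaspar connected this solution to a two-parameter family of ground states \cite{CG23}, and later to every ground state \cite{CG25}. Chen treated $T_{1,n-2}$ in a rotationally symmetric class \cite{Chen24}. The strongest result we know of is his recent extension of \cite{CG25} to all dimensions \cite[Theorem 2]{Chen26}. It concerns small $\e$ and the Clifford hypersurface of least area, which is the one with $|p-q|\leq1$.

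The proofs in \cite{CG25,Chen26} use that no critical level lies between the two ends of the orbit. This comes from the Willmore conjecture \cite{MN} in $S^3$, and from the Solomon--Yau conjecture \cite{OAI} in higher dimensions. At higher energies, an orbit could a priori stop at an intermediate critical point, and these have not been classified.

Our main result needs no such classification. Call a unit vector $\nu$ a \emph{mirror} of $u$ if $u$ is invariant under the reflection across $\nu^\perp$, and let $V(u)\subset\R^{n+1}$ be the span of the mirrors of $u$.

\begin{mainthm}
Let $n\geq2$ and $0<\e<\e_1$. Let $u$ be a solution of \eqref{AC} on $S^n$ which is neither $\pm1$ nor a ground state.
\begin{enumerate}
\item[(i)] If $V(u)=\R^{n+1}$, then $u$ is connected to every ground state.
\item[(ii)] In general, for every unit vector $\xi\in V(u)$, the solution $u$ is connected to a ground state $v_e$ such that the orthogonal projection of $e$ to $V(u)$ is a positive multiple of $\xi$.
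\end{enumerate}
\end{mainthm}

Nothing is assumed about the energy, index or nullity of $u$, and $\e$ need not be small. Part (i) applies to the approximations of all the $T_{p,q}$, and to every other $\mathrm O(p+1)\times\mathrm O(q+1)$-invariant solution besides $\pm1$. It also applies to any such solution with the symmetries of a regular polytope, or with the reflection symmetries of a Lawson surface \cite{Lawson}. By (ii), one mirror is enough to reach some ground state.

When the index is as small as possible, we can describe the whole unstable manifold of $u$, that is, the set of eternal solutions converging exponentially to $u$ as $t\to-\infty$.

\begin{thm}\label{moduli}
Let $u$ be as in part (i) of the Main Theorem. Then $\ind(u)\geq n+2$. If equality holds, then:
\begin{enumerate}
\item[(i)] every nonconstant orbit in the unstable manifold of $u$ converges to $1$, to $-1$, or to a ground state;
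\item[(ii)] up to time translation, the orbits of the last kind are parametrized bijectively by a continuous family $\{w_\xi\}_{\xi\in S^n}$, and the map sending $\xi$ to the center $e$ of the limit $v_e$ has degree one.
\end{enumerate}
\end{thm}

For small $\e$, equality holds for the approximation of every $T_{p,q}$. In particular, its unstable manifold contains no orbit ending at a Clifford solution of smaller energy.

\subsection*{Solutions without symmetry}
One would like part (i) of the Main Theorem to hold with no hypothesis on $V(u)$. We can neither prove nor disprove this. Nor do we know whether the degree one map in Theorem \ref{moduli} is injective. For arbitrary solutions we prove the following.

\begin{thm}\label{general}
Let $n\geq2$ and $0<\e<\e_1$.
\begin{enumerate}
\item[(i)] A solution of \eqref{AC} on $S^n$ with Morse index at most one is $\pm1$ or a ground state.
\item[(ii)] Suppose $W$ is real analytic, and let $u$ be any solution which is neither $\pm1$ nor a ground state. Then there are solutions $u=u_0,u_1,\ldots,u_k$ such that $u_{i-1}$ is connected to $u_i$ for each $i$, and $u_k$ is a ground state.
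\end{enumerate}
\end{thm}

Part (i) was known in $S^3$ for small $\e$ and under an energy bound \cite{H}.

The proof of the Main Theorem rests on the maximum principle. An inequality between a function and its mirror image is preserved by \eqref{PAC}, and we show that a strict one forces convergence to $\pm1$ or to a ground state. Orbits that satisfy such an inequality therefore avoid all intermediate critical points. We then find a whole sphere of these orbits in the unstable manifold of $u$, and conclude by a degree argument.

Several ingredients have close precedents. Salda\~na and Weth \cite{SW} showed that one reflection inequality implies asymptotic axial symmetry for parabolic equations in radial domains. Rotating planes were combined with eigenvalues of half-domains by Pacella and Weth \cite{PW}. The connectedness argument that keeps orbits away from $\pm1$ is that of \cite[Proposition 1]{CG23}. For Theorem \ref{general} we use conformal test fields in the spirit of Simons \cite{Simons} and Xin \cite{Xin}, balanced by a topological argument in the spirit of Hersch \cite{Hersch}.

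\subsection*{A geometric application}
As $\e\downarrow0$, solutions of \eqref{PAC} converge to Brakke flows. In this way, eternal flows from a least-area Clifford hypersurface to certain equators, singled out by symmetry, were obtained in \cite{CG23} and \cite[Theorem 3]{Chen26}. The problem of obtaining the remaining connections in $S^3$ was raised in \cite{CG25}. We show that every equator occurs.

\begin{thm}\label{mcf}
Let $n\geq3$, let $T\subset S^n$ be a least-area Clifford hypersurface, and let $S$ be any equator. There is an eternal integral Brakke flow, smooth for large $|t|$, which converges to $T$ as $t\to-\infty$ and to $S$ as $t\to+\infty$, with multiplicity one.
\end{thm}

Unlike our other results, Theorem \ref{mcf} uses the convergence theory of \cite{CG23,Chen26}, and hence \cite{MN,OAI}.

\subsection*{Organization}
Section \ref{sec:prelim} collects facts about \eqref{PAC}, unstable manifolds and reflections. In Section \ref{sec:orbits} we find the forward limits of solutions that satisfy a reflection inequality, and reduce the Main Theorem to the existence of a family of such solutions. Section \ref{sec:top} constructs this family and proves Theorem \ref{moduli}. Theorems \ref{general} and \ref{mcf} are proved in Sections \ref{sec:general} and \ref{sec:mcf}.

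\section{Preliminaries}\label{sec:prelim}

\subsection{The equation and its flow}\label{subsec:phase}

\begin{defi}
In this article, a \emph{double-well potential} is a function $W\in C^\infty(\R)$ such that:
\begin{enumerate}
\item $W\geq0$, $W$ vanishes exactly at $\pm1$, and $W''(\pm1)>0$;
\item $W$ is even and $W''(0)<0$;
\item $W'(s)/s$ is strictly increasing on $(0,1]$.
\end{enumerate}
\end{defi}

The standard potential satisfies all three conditions. We comment on (3) at the end of Section \ref{sec:orbits}. Put $f=-\e^{-2}W'$, so that $\e<\e_1$ means $f'(0)>n$. All solutions take values in $[-1,1]$. By a \emph{solution} we mean a solution of \eqref{AC}, and by a \emph{flow} a solution of \eqref{PAC}.

If $f'(0)\leq n$, then (3) gives $f'(s)<n$ for $0<|s|\leq1$. A nonconstant solution with mean $\bar u$ would then satisfy
\[\int|\nabla u|^2=\int(f(u)-f(\bar u))(u-\bar u)<n\int(u-\bar u)^2,\]
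against the Poincar\'e inequality. From now on we assume $f'(0)>n$.

We use the following standard facts \cite{Henry}. Continuous initial data with values in $[-1,1]$ generate a unique flow $w(t)$, $t\geq0$. At positive times it depends continuously on the data in every $C^k$ norm, and these norms are bounded for $t\geq1$. The energy decreases strictly along nonconstant flows. The set $\omega(w)$ of subsequential limits as $t\to+\infty$ is a nonempty, compact, connected set of solutions. The difference $z=w_2-w_1$ of two flows satisfies
\begin{equation}\label{diff}
\partial_tz=\Delta z+cz,\qquad c=\int_0^1f'(w_1+sz)\,ds,
\end{equation}
so ordered flows remain ordered.

For a solution $u$, let $L=L_u=\Delta+f'(u)$. The \emph{Morse index} $\ind(u)$ is the number of $\mu>0$, counted with multiplicity, for which $L\phi=\mu\phi$ has a nontrivial solution. We write $\mu_0$ for the largest eigenvalue and $\phi_0>0$ for its $L^2$-normalized eigenfunction. The function $\phi_0$ inherits every symmetry of $u$. If $K$ is a Killing field, then $L(Ku)=0$. The next lemma is known; compare \cite{H,CG23}.

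\begin{lem}\label{order}
Let $u\neq\pm1$ be a solution. Then $|u|<1$, $\mu_0>0$, and:
\begin{enumerate}
\item[(i)] two flows $w_1<w_2$ cannot both converge to $u$ as $t\to+\infty$;
\item[(ii)] a flow with $w(0)>u$ converges to $1$, and a flow with $w(0)<u$ converges to $-1$.
\end{enumerate}
Moreover, the sets $B_\pm$ of initial data whose flows converge to $\pm1$ are open in $C^0$.
\end{lem}

\begin{proof}
The strong maximum principle gives $|u|<1$. If $u$ is constant, then $u=0$ and $\mu_0=f'(0)>0$. Otherwise some $Ku$ is nonzero. It has mean zero, so it changes sign, and $0$ is not the largest eigenvalue.

For (i), let $z=w_2-w_1$ and $q(t)=\int z\phi_0>0$. In \eqref{diff} we would have $c\to f'(u)$ uniformly. Then $q'\geq\mu_0q/2$ for large $t$, which is incompatible with $q\to0$.

For (ii), $u+s\phi_0$ is a strict subsolution lying below $w(0)$ when $s>0$ is small. Its flow increases strictly to a solution $u'>u$. Applying (i) to this flow and to the constant flow $u'$ gives $u'=1$. Hence $w\to1$ by comparison. The other case is symmetric.

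Finally, (ii) with $u=0$ shows that a flow converges to $1$ if and only if it is positive at some time. This is an open condition.
\end{proof}

\subsection{Unstable manifolds}
Fix a solution $u\neq\pm1$, and let $X=W^{k,2}(S^n)$ with $k>n/2+2$. Let $X_+$ be the sum of the eigenspaces of $L$ with positive eigenvalue. We denote by $\|\cdot\|$ the $L^2$ norm, and by $P$ the $L^2$-orthogonal projection onto $X_+$. Let $\cW(u)$ be the set of eternal flows that converge exponentially to $u$ as $t\to-\infty$. The following form of the unstable manifold theorem allows $L$ to have a kernel; compare \cite[Section 5.2]{Henry} and \cite[Theorem 3.3]{ChoiM}.

\begin{lem}\label{unstable}
There are $r,C>0$ and flows $w_a\in\cW(u)$, depending continuously on $a\in X_+$, $\|a\|\leq r$, such that $w_a(0)=u+a+h(a)$ with $Ph(a)=0$ and $h(0)=0$. Moreover:
\begin{enumerate}
\item[(i)] $\|h(a)-h(b)\|_X\leq C(\|a\|+\|b\|)\|a-b\|$, and $\|w_a(t)-u\|_X\leq C\|a\|$ for $t\leq0$;
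\item[(ii)] $h(a\circ\sigma)=h(a)\circ\sigma$ for every isometry $\sigma$ that preserves $u$;
\item[(iii)] if $w\in\cW(u)$ and $\|w(t)-u\|_X\leq r$ for all $t\leq t_0$, then $w(t_0+\cdot)=w_a$ with $a=P(w(t_0)-u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu$ be the least positive eigenvalue of $L$, and put $N(z)=f(u+z)-f(u)-f'(u)z$. On $X$ we have $\|e^{tL}P\|\leq Ce^{\mu t}$ for $t\leq0$, and $\|e^{tL}(1-P)\|\leq C$ for $t\geq0$. Near the origin,
\[\|N(z)-N(z')\|_X\leq C(\|z\|_X+\|z'\|_X)\|z-z'\|_X.\]
A function $z$ that decays exponentially as $t\to-\infty$ gives a flow $u+z$ with $Pz(0)=a$ exactly when
\[z(t)=e^{tL}a-\int_t^0e^{(t-s)L}PN(z(s))\,ds+\int_{-\infty}^te^{(t-s)L}(1-P)N(z(s))\,ds.\]
Since $N$ is quadratic, this equation improves any exponential rate of decay to the rate $\mu/2$ in finitely many steps.

On functions with $\sup_{t\leq0}\|z(t)\|_X$ small, the right side is a contraction in the norm $\sup_{t\leq0}e^{-\mu t/2}\|z(t)\|_X$. For small $a$ it preserves a ball of radius $C\|a\|$ in that norm. The fixed point is Lipschitz in $a$, and $h(a)$ is the last integral at $t=0$. This gives (i). Uniqueness of the fixed point gives (ii) and (iii).
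\end{proof}

\subsection{Reflections}
For $\nu\in S^n$ we write
\[\ell_\nu(x)=x\cdot\nu,\qquad H_\nu=\{\ell_\nu>0\},\qquad \sigma_\nu(x)=x-2\ell_\nu(x)\nu,\qquad D_\nu w=w-w\circ\sigma_\nu.\]

\begin{defi}
A function $w$ is \emph{$\nu$-polarized} if $D_\nu w\geq0$ on $H_\nu$. It is \emph{strictly $\nu$-polarized} if $D_\nu w\geq\kappa\ell_\nu$ on $H_\nu$ for some $\kappa>0$.
\end{defi}

Integrating $\nabla w$ along the meridian from $\sigma_\nu(x)$ to $x$ gives
\begin{equation}\label{C1}
|D_\nu w|\leq\pi\|\nabla w\|_\infty|\ell_\nu|.
\end{equation}
It also shows that $D_\nu w(x)/\ell_\nu(x)$ extends to a continuous function of $(w,\nu,x)\in C^1\times S^n\times S^n$. Hence \emph{strict polarization is an open condition on $(w,\nu)\in C^1\times S^n$}.

If $w$ is a flow, then $D_\nu w$ solves \eqref{diff} in $H_\nu$ and vanishes on $\partial H_\nu$. By the maximum principle and the Hopf lemma, \emph{a flow that is $\nu$-polarized at some time is strictly $\nu$-polarized at all later times, unless $D_\nu w\equiv0$}. In particular, a $\nu$-polarized solution is strictly $\nu$-polarized or has $\nu$ as a mirror.

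We will also use the center of mass $m(w)=\int_{S^n}w(x)\,x\in\R^{n+1}$. It satisfies
\begin{equation}\label{center}
m(w)\cdot\nu=\int_{H_\nu}(D_\nu w)\,\ell_\nu.
\end{equation}

\section{Heteroclinic orbits and reflection inequalities}\label{sec:orbits}

\subsection{Polarized solutions}
We call a solution \emph{monotone with pole $e$} if it is a strictly increasing function of $x\cdot e$. If $\nu$ is a mirror of $u$, let $\mu_\nu$ be the largest Dirichlet eigenvalue of $L_u$ on $H_\nu$. Let $\phi_\nu$ be its positive $L^2$-normalized eigenfunction, extended oddly across $\partial H_\nu$. Thus $\mu_\nu$ is the largest eigenvalue of $L_u$ among $\sigma_\nu$-odd functions, and it is simple among them. By the Hopf lemma, $\phi_\nu$ is strictly $\nu$-polarized.

\begin{lem}\label{hemisphere}
Let $u$ be a nonconstant solution with a mirror $\nu$. If $\mu_\nu\leq0$, then $u$ is monotone.
\end{lem}

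\begin{proof}
For $a\perp\nu$, consider the Killing field $K_a(x)=(x\cdot\nu)a-(x\cdot a)\nu$. The function $K_au$ is $\sigma_\nu$-odd and lies in the kernel of $L_u$. At each $x\in H_\nu$, the map $a\mapsto K_a(x)$ is an isomorphism from $\nu^\perp$ onto $T_xS^n$. So the functions $K_au$ do not all vanish.

It follows that $\mu_\nu=0$ and that every $K_au$ is a multiple of $\phi_\nu$. Hence $K_au=\kappa(a\cdot e)\phi_\nu$ for some $\kappa>0$ and some unit vector $e\perp\nu$. In $H_\nu$, the fields $K_a$ with $a\perp e$ span the tangent spaces of the level sets of $x\cdot e$. These level sets are connected in $H_\nu$, and $u$ is even, so $u=U(x\cdot e)$. Finally, $\ell_\nu U'=K_eu>0$ on $H_\nu$, so $U$ is strictly increasing.
\end{proof}

\begin{lem}\label{rotating}
A solution that is strictly $\nu$-polarized for some $\nu$ is monotone.
\end{lem}

\begin{proof}
Move $\nu(s)$ along a half great circle from $\nu$ to $-\nu$. Strict polarization is open and fails at $-\nu$, so there is a first $s_1$ at which it fails. By continuity $u$ is $\nu(s_1)$-polarized, so $\nu(s_1)$ is a mirror of $u$.

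For $s<s_1$, the function $D_{\nu(s)}u$ is positive on $H_{\nu(s)}$, vanishes on the boundary, and is annihilated by $\Delta+c_s$, with $c_s$ as in \eqref{diff}. Hence the largest Dirichlet eigenvalue of $\Delta+c_s$ on $H_{\nu(s)}$ is zero. As $s\uparrow s_1$ we have $c_s\to f'(u)$ uniformly, so $\mu_{\nu(s_1)}=0$. Lemma \ref{hemisphere} now applies.
\end{proof}

\begin{lem}\label{ground}
For each $e\in S^n$ there is exactly one monotone solution $v_e$ with pole $e$. It is odd across $\partial H_e$. It is $\nu$-polarized if and only if $e\cdot\nu\geq0$, and strictly so if and only if $e\cdot\nu>0$.
\end{lem}

\begin{proof}
We start with a classical comparison principle (compare \cite{BO}). Let $B\subset B'$ be open spherical caps, and let $z,z'$ be positive solutions on $B,B'$ with zero boundary values. We claim that $z\leq z'$ on $B$. By the Hopf lemma, the largest $\tau\in[0,1]$ with $\tau z\leq z'$ is positive. If $\tau<1$, condition (3) gives
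\[-\Delta(z'-\tau z)=f(z')-\tau f(z)>f(z')-f(\tau z)\quad\text{in }B.\]
The strong maximum principle and the Hopf lemma then give $z'-\tau z\geq\kappa\dist(\cdot,\partial B)$ with $\kappa>0$. This contradicts the choice of $\tau$ and proves the claim.

Let $u$ be monotone with pole $e$. Since $\int f(u)=0$, it changes sign. Thus $u$ and $-u$ are positive Dirichlet solutions on two complementary caps, and they have the same boundary slope. Suppose one cap is smaller. Rotate it so that it is internally tangent to the other. By the claim and the Hopf lemma at the point of tangency, the slope on the larger cap is strictly larger, a contradiction. So both caps are hemispheres. The claim also shows that a hemisphere carries at most one positive Dirichlet solution. Hence $u$ is odd across $\partial H_e$ and is determined by $e$.

For existence, $s\ell_e$ is a subsolution on $H_e$ for small $s>0$, because $f'(0)>n$, and $1$ is a supersolution. This gives a positive Dirichlet solution on $H_e$, whose odd extension $v_e$ is a strictly $e$-polarized solution. By Lemma \ref{rotating} it is monotone, and by the previous paragraph its pole is $e$. The last assertion follows from $\sigma_\nu(x)\cdot e=x\cdot e-2\ell_\nu(x)(e\cdot\nu)$.
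\end{proof}

From now on, \emph{ground state} means one of the $v_e$. For the standard potential, these are the nonconstant solutions of least energy by \cite{CGGM}. In Section \ref{sec:general} we recover this fact for all our potentials.

\subsection{Forward limits}
The next proposition replaces the low energy classification used in \cite{CG25,Chen26}.

\begin{prop}\label{limit}
\begin{enumerate}
\item[(i)] If a flow $w$ is strictly $\nu$-polarized at some time, then as $t\to+\infty$ it converges smoothly to $1$, to $-1$, or to a ground state $v_e$ with $e\cdot\nu>0$.
\item[(ii)] On the set of initial data whose flows converge to a ground state $v_e$, the pole $e$ is a continuous function of the data in $C^0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By openness, there is a neighborhood $\mathcal N$ of $\nu$ such that $w(t)$ is strictly $\nu'$-polarized for all $\nu'\in\mathcal N$ and all large $t$. So each $z\in\omega(w)$ is $\nu'$-polarized for all $\nu'\in\mathcal N$.

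Suppose every $\nu'\in\mathcal N$ is a mirror of $z$. Then $z$ is invariant under the rotations $\sigma_{\nu'}\sigma_\nu$. So $K_az=0$ for all $a\perp\nu$, and $z$ is constant. Otherwise $z$ is strictly polarized in some direction, and $z=v_e$ by Lemmas \ref{rotating} and \ref{ground}. In that case $e\cdot\nu'\geq0$ for all $\nu'\in\mathcal N$, which forces $e\cdot\nu>0$. Since $\omega(w)$ is connected, either $w$ converges to one of $0,1,-1$, or $\omega(w)$ consists of ground states.

Suppose $w\to0$, and let $q(t)=m(w(t))\cdot\nu$. By \eqref{center}, $q>0$ for large $t$. By \eqref{diff} and $\Delta\ell_\nu=-n\ell_\nu$,
\[q'=\int_{H_\nu}(c-n)(D_\nu w)\,\ell_\nu,\qquad c\to f'(0)>n.\]
So $q$ is eventually increasing, which contradicts $q\to0$.

Suppose $v_e,v_{e'}\in\omega(w)$. Whenever $e\cdot\nu'>0$, the flow is strictly $\nu'$-polarized at some time, by openness, and hence at all later times. So $e'\cdot\nu'\geq0$ for every such $\nu'$, and $e'=e$.

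(ii) Let $w_j(0)\to w(0)$, where $w_j(t)\to v_{e_j}$ and $w(t)\to v_e$ as $t\to+\infty$. If $e\cdot\nu'>0$, then $w(t_0)$ is strictly $\nu'$-polarized for some $t_0>0$. The same then holds for $w_j(t_0)$ when $j$ is large, so $e_j\cdot\nu'>0$ by (i). Every accumulation point $e'$ of $(e_j)$ thus satisfies $e'\cdot\nu'\geq0$ for all such $\nu'$, and $e'=e$.
\end{proof}

We deduce the Main Theorem from the following statement, which is proved in the next section. Write $\mathbb S(V)$ for the unit sphere of a subspace $V$.

\begin{thm}\label{family}
Let $u$ be as in the Main Theorem, with $V=V(u)\neq\{0\}$. There are flows $w_\xi\in\cW(u)$, $\xi\in\mathbb S(V)$, with $w_\xi(t)$ continuous in $(\xi,t)$, such that:
\begin{enumerate}
\item[(i)] no $w_\xi$ converges to $1$ or $-1$;
\item[(ii)] for each $\xi$ there is a mirror $\nu$ of $u$ such that $\xi\cdot\nu>0$ and $w_\xi(0)$ is strictly $\nu$-polarized.
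\end{enumerate}
\end{thm}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{limit}, each $w_\xi$ connects $u$ to a ground state $v_{e(\xi)}$, and $e(\xi)$ is continuous in $\xi$. Let $\bar e(\xi)$ be the projection of $e(\xi)$ to $V$. For the mirror $\nu\in V$ given by Theorem \ref{family}(ii), both $\xi\cdot\nu$ and $\bar e(\xi)\cdot\nu=e(\xi)\cdot\nu$ are positive. So the segment from $\xi$ to $\bar e(\xi)$ misses the origin. The map $\bar e/|\bar e|\colon\mathbb S(V)\to\mathbb S(V)$ is therefore homotopic to the identity, and hence onto. This proves (ii), and (i) is the case $V=\R^{n+1}$.
\end{proof}

\begin{rmk}
Condition (3) on $W$ enters this proof only through Lemma \ref{ground}. That lemma is needed only for $u$ and for solutions of smaller energy. In \cite{CG25,Chen26}, condition (3) is replaced by $W'<0$ on $(0,1)$. For the Clifford solutions and small $\e$ considered there, the classifications \cite[Theorem 1]{CG25} and \cite[Theorem 4]{Chen26} can take the place of Lemma \ref{ground}. So our argument also recovers those connection theorems in the generality in which they are stated.
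\end{rmk}

\section{The topological construction}\label{sec:top}

Let $u$ and $V$ be as in Theorem \ref{family}. Every mirror $\nu$ of $u$ has $\mu_\nu>0$. For nonconstant $u$ this follows from Lemmas \ref{hemisphere} and \ref{ground}, and for $u=0$ we have $\mu_\nu=f'(0)-n$. Fix a basis $\nu_1,\ldots,\nu_d$ of $V$ consisting of mirrors.

The reflections in the $\nu_i$ need not commute, so linear combinations of the $\phi_{\nu_i}$ are not obviously polarized. Instead, we evolve linear functions by the linearized equation.

\begin{lem}\label{linear}
There is an injective linear map $V\to X_+\cap\phi_0^\perp$, $\xi\mapsto\psi_\xi$, such that
\begin{equation}\label{equiv}
D_\nu\psi_\xi=2(\xi\cdot\nu)\psi_\nu\qquad\text{for every mirror $\nu$ of $u$,}
\end{equation}
and such that $\psi_{\nu_i}$ is strictly $\nu_i$-polarized for each $i$. In particular, $\ind(u)\geq\dim V+1$.
\end{lem}

\begin{proof}
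Put $\psi_\xi=Pe^{\tau L}\ell_\xi$, where $\ell_\xi(x)=x\cdot\xi$ and $\tau>0$ is to be chosen. The operator $Pe^{\tau L}$ commutes with $\sigma_\nu$ for every mirror $\nu$, and $D_\nu\ell_\xi=2(\xi\cdot\nu)\ell_\nu$. This gives \eqref{equiv}.

The function $\psi_{\nu_i}$ is a finite sum of $\sigma_{\nu_i}$-odd eigenfunctions, so it is orthogonal to $\phi_0$. Since $\mu_{\nu_i}>0$, the eigenfunction $\phi_{\nu_i}$ lies in $X_+$, and
\[e^{-\mu_{\nu_i}\tau}\psi_{\nu_i}\longrightarrow\langle\ell_{\nu_i},\phi_{\nu_i}\rangle_{L^2}\,\phi_{\nu_i}\quad\text{in }C^1,\qquad\text{as }\tau\to\infty.\]
The coefficient is positive. Hence, for large $\tau$, each $\psi_{\nu_i}$ is strictly $\nu_i$-polarized. If $\psi_\xi=0$, then \eqref{equiv} gives $\xi\cdot\nu_i=0$ for all $i$, so $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
For $\xi\in\mathbb S(V)$, let $\hat\psi_\xi=\psi_\xi/\|\psi_\xi\|$. Choose $M$ with $M\min\phi_0\geq1+\max_\xi\|\hat\psi_\xi\|_\infty$. For small $\delta>0$ and $|c|\leq M$, let $w_{\xi,c}$ be the flow $w_a$ of Lemma \ref{unstable} with
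\[a=\delta(\hat\psi_\xi+c\phi_0).\]
Then $\|h(a)\|_{C^1}\leq C\delta^2$, with $C$ independent of $\xi$, $c$ and $\delta$. For small $\delta$, the following three properties hold for all $\xi$.

(a) \emph{There is a mirror $\nu$ with $\xi\cdot\nu>0$ such that $w_{\xi,c}(0)$ is strictly $\nu$-polarized for every $c$.} Indeed, there is $\gamma>0$ such that for each $\xi$, one of the vectors $\nu=\pm\nu_i$ has $\xi\cdot\nu\geq\gamma$. We have $D_\nu u=D_\nu\phi_0=0$. So Lemma \ref{linear} and \eqref{C1} give
\[D_\nu w_{\xi,c}(0)=\delta D_\nu\hat\psi_\xi+D_\nu h(a)\geq(\kappa\delta-C\delta^2)\,\ell_\nu\quad\text{on }H_\nu,\]
with $\kappa>0$ independent of $\xi$, $c$ and $\delta$.

(b) \emph{We have $w_{\xi,-M}(0)<u<w_{\xi,M}(0)$.} This follows from the choice of $M$.

(c) \emph{If $c_1<c_2$, then $w_{\xi,c_1}(0)<w_{\xi,c_2}(0)$.} By Lemma \ref{unstable}(i), the difference is at least $\delta(c_2-c_1)(\min\phi_0-C\delta)$.

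By (b) and Lemma \ref{order}, the path $c\mapsto w_{\xi,c}(0)$ starts in $B_-$ and ends in $B_+$. These sets are open and disjoint, so for some $c$ the flow $w_{\xi,c}$ converges to neither $1$ nor $-1$.

This $c$ is unique. If $c_1<c_2$ both had this property, then by (a), (c) and Proposition \ref{limit} the two flows would converge to ground states $v_{e_1}\leq v_{e_2}$. Both have mean zero, so they would coincide, contrary to Lemma \ref{order}(i).

Call this value $c(\xi)$. Since $B_+\cup B_-$ is open, the graph of $c(\cdot)$ is closed in $\mathbb S(V)\times[-M,M]$. So $c(\cdot)$ is continuous, and $w_\xi=w_{\xi,c(\xi)}$ is the required family.
\end{proof}

For Theorem \ref{moduli}, and again in Section \ref{sec:mcf}, we need reflection inequalities that hold for all times.

\begin{lem}\label{alltime}
Suppose $V(u)=\R^{n+1}$ and $\ind(u)=n+2$. Let $w\in\cW(u)$, and let $\nu$ be a mirror of $u$. Then one of the following holds for all $t\in\R$: $w(t)$ is strictly $\nu$-polarized; $w(t)$ is strictly $(-\nu)$-polarized; $D_\nu w(t)=0$.
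\end{lem}

\begin{proof}
By Lemma \ref{linear}, $X_+$ is spanned by $\phi_0$ and the $\psi_\xi$. By \eqref{equiv}, the $\sigma_\nu$-odd elements of $X_+$ form a space of dimension at most one, so this space is $\R\phi_\nu$.

For very negative $t$, Lemma \ref{unstable}(iii) gives $w(t)=u+a+h(a)$, where $a=a(t)\to0$. Write $D_\nu a=s\phi_\nu$. By Lemma \ref{unstable}(ii),
\[D_\nu w(t)=s\phi_\nu+h(a)-h(a\circ\sigma_\nu).\]
The difference $h(a)-h(a\circ\sigma_\nu)$ is $\sigma_\nu$-odd and has $C^1$ norm at most $C\|a\||s|$. By \eqref{C1}, one of the three alternatives holds at each very negative time, according to the sign of $s$. The alternatives exclude each other and each persists forward in time. So the same one holds for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
The index bound is part of Lemma \ref{linear}. Assume equality, and let $w\in\cW(u)$ be nonconstant. Write
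\[a(t)=P(w(t)-u)=b(t)+a_0(t)\phi_0,\qquad b(t)\perp\phi_0.\]
Let $I$ be the largest interval, unbounded below, on which $\|w(t)-u\|_X\leq r$. On $I$ we have $w=u+a+h(a)$ and $a\neq0$. We may assume that $r$ was fixed small enough for the estimates below, and that $\delta$ was then chosen much smaller than $r$.

If $|a_0|\geq M\|b\|$ at some time in $I$, then at that time $w$ lies strictly above or strictly below $u$, so $w\to\pm1$. Otherwise $b\neq0$ on $I$. By \eqref{equiv}, $D_{\nu_i}w$ is then nonzero for some $i$. Lemma \ref{alltime} and Proposition \ref{limit} give (i).

Now suppose that $w$ converges to a ground state, so that $|a_0|<M\|b\|$ on $I$. Then $\|w-u\|_X\leq C\|b\|$ and $b'=Lb+O(\|b\|^2)$ on $I$. With $\mu$ the least positive eigenvalue of $L$, this gives
\[\frac{d}{dt}\|b\|^2\geq\mu\|b\|^2>0\quad\text{on }I.\]
So there is exactly one $t_0\in I$ with $\|b(t_0)\|=\delta$. At that time $a=\delta(\hat\psi_\xi+c\phi_0)$ for a unique $\xi\in S^n$ and some $|c|<M$. By Lemma \ref{unstable}(iii), $w(t_0+\cdot)=w_{\xi,c}$, and necessarily $c=c(\xi)$.

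For $w=w_\xi$ we have $0\in I$ by Lemma \ref{unstable}(i), so this procedure returns $t_0=0$ and the same $\xi$. Hence different values of $\xi$ give different orbits. The degree was computed in the proof of the Main Theorem.
\end{proof}

\begin{rmk}
For small $\e$, the approximation $u$ of $T_{p,q}$ is constant on the orbits of $\mathrm O(p+1)\times\mathrm O(q+1)$ \cite[Theorem 4]{H}, so $V(u)=\R^{n+1}$. The hypersurface $T_{p,q}$ has index $n+2$ and nullity $(p+1)(q+1)$. By \cite[Theorem 5.11]{CM}, the index plus the nullity of $u$ is at most the sum of these numbers. Rotations show that $u$ has nullity at least $(p+1)(q+1)$. Hence $\ind(u)=n+2$, and Theorem \ref{moduli} applies.
\end{rmk}

\begin{rmk}
There are many other solutions to which part (i) of the Main Theorem applies. Let $G$ be a group generated by reflections whose normals span $\R^{n+1}$. Let $Y$ be a $G$-invariant spherical harmonic of degree $j\geq1$, and assume $f'(0)>j(j+n-1)$. For small $\delta$ and bounded $c$, the functions $\delta(Y+c)$ have less energy than $0$. By connectedness, one of them lies outside $B_+\cup B_-$. Any limit point of its flow is a nonconstant $G$-invariant solution. For $G=\mathrm O(p+1)\times\mathrm O(q+1)$ one can take $j=2$.
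\end{rmk}

\section{Solutions without symmetry}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{general}(i)]
Let $u\neq\pm1$ have index at most one. It suffices to show that $u$ has a mirror. Indeed, Lemma \ref{linear} would then give $\ind(u)\geq2$ if $u$ were not a ground state. We show that $u$ is axially symmetric. By Lemma \ref{order}, $\ind(u)=1$. So the form
\[Q(z)=\int_{S^n}|\nabla z|^2-f'(u)z^2\]
is nonnegative on $\phi_0^\perp$, and it vanishes there only on $\ker L$.

\smallskip\noindent\emph{The case $n\geq3$.}
Given $e\in S^n$, write $x=(\cos\vartheta)e+\rho\,\theta$, where $\rho=\sin\vartheta$ and $\theta$ lies in the unit sphere $S^{n-1}$ of $e^\perp$. Then
\[\Delta=\partial_\vartheta^2+(n-1)\cot\vartheta\,\partial_\vartheta+\rho^{-2}\Delta_\theta.\]
Regard the gradient $\nabla_\theta u$ as a vector in $e^\perp$. It equals $\rho$ times the component of $\nabla u$ orthogonal to $e$ and $\theta$. So it is Lipschitz in $x$, continuous in $(x,e)$, and unchanged when $e$ is replaced by $-e$. Therefore
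\[Z(e)=\int_{S^n}\phi_0\,\nabla_\theta u\in e^\perp\]
is a continuous tangent vector field on $S^n$ with $Z(-e)=Z(e)$.

Such a field has a zero. Otherwise $Z/|Z|\colon S^n\to S^n$ would be homotopic to the identity, whereas an even map has even degree. Fix $e$ with $Z(e)=0$.

Let $\theta_i$ and $z_i$, $i=1,\ldots,n$, be the components of $\theta$ and $\nabla_\theta u$ in an orthonormal basis of $e^\perp$. Then $z_i\perp\phi_0$ and $z_i=\langle\nabla_\theta\theta_i,\nabla_\theta u\rangle$. On $S^{n-1}$ we have $\nabla^2\theta_i=-\theta_ig$ and $\mathrm{Ric}=(n-2)g$. The Bochner formula gives
\[\Delta_\theta z_i=\langle\nabla_\theta\theta_i,\nabla_\theta\Delta_\theta u\rangle+(n-3)z_i-2\theta_i\Delta_\theta u.\]
Differentiating $\Delta u+f(u)=0$ along $\nabla_\theta\theta_i$, we obtain, away from $\pm e$,
\begin{equation}\label{Lz}
Lz_i=\rho^{-2}\big((n-3)z_i-2\theta_i\Delta_\theta u\big).
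\end{equation}
Since $z_i=O(\rho)$ and $\nabla z_i$ is bounded, integration by parts produces no boundary terms at $\pm e$. Also $\sum_i\theta_iz_i=0$. Hence
\[0\leq\sum_{i=1}^nQ(z_i)=-(n-3)\int_{S^n}\rho^{-2}|\nabla_\theta u|^2.\]
If $n\geq4$, this gives $\nabla_\theta u=0$. If $n=3$, then every $Q(z_i)$ vanishes, so $Lz_i=0$. By \eqref{Lz}, $\Delta_\theta u=0$, and again $u$ does not depend on $\theta$.

\smallskip\noindent\emph{The case $n=2$.}
Here we use the nodal argument of Cheng \cite{Cheng}. Let $e$ be a maximum point of $u$, and let $K$ generate the rotations about $e$. Both $K$ and $\nabla u$ vanish at $e$, so $Ku$ vanishes there to order at least two.

Suppose $Ku\not\equiv0$. Then $Ku$ is an eigenfunction for the second eigenvalue of $L$, so by Courant's theorem it has exactly two nodal domains. Near $e$, its nodal set bounds at least four sectors of alternating signs \cite{Cheng}. Join two positive sectors by an arc in the positive domain. This gives a Jordan curve through $e$ that separates two negative sectors, so the negative set is disconnected. This contradiction shows that $Ku=0$.
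\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(ii)]
By (i), $\ind(u)\geq2$, so there is a nonzero $\psi\in X_+\cap\phi_0^\perp$. As in the proof of Theorem \ref{family}, take $M$ large and $\delta$ small, and consider the flows $w_a$ with $a=\delta(\psi+c\phi_0)$, $|c|\leq M$. One of them converges to neither $1$ nor $-1$. It is nonconstant, so its limit points are solutions other than $\pm1$ with energy less than $E_\e(u)$.

Since $W$ is analytic, Simon's theorem \cite{Simon} shows that this flow converges to a single solution $u_1$. If $u_1$ is not a ground state, we repeat the construction. By the \L ojasiewicz--Simon inequality \cite{Simon}, $E_\e$ is locally constant on the compact set of solutions. So there are finitely many critical values, and the process stops at a ground state.
\end{proof}

\begin{rmk}
The first paragraph of this proof does not use analyticity. The solutions other than $\pm1$ form a compact set, so $E_\e$ attains a minimum on it. That paragraph shows that the minimum can only be attained at the $v_e$.
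\end{rmk}

\section{Mean curvature flow}\label{sec:mcf}

Let $n\geq3$ and $T=T_{p,q}$ with $|p-q|\leq1$. Let $u_\e$ be the approximation of $T$, and put $A=|S^{n-1}|$. We divide energies and energy measures by $\int_{-1}^1\sqrt{2W}$. As $\e\downarrow0$, the energies of $u_\e$ and of the ground states then tend to $|T|$ and $A$. For small $\e$, we translate in time each flow connecting $u_\e$ to a ground state so that its energy at $t=0$ is $(|T|+A)/2$. We call such a flow \emph{normalized}.

We use the following result from \cite[Section 4]{CG23} for $n=3$, and from \cite[Lemma 2 and Section 3.2]{Chen26} in general. Parts (a) and (b) are the convergence and parity theory of \cite{Ilmanen,Tonegawa,TT}, in the form used there.

\begin{thm*}
Let $\e_j\downarrow0$, and let $w_j$ be normalized flows with $\e=\e_j$. After passing to a subsequence:
\begin{enumerate}
\item[(a)] For every $t$, the energy measures of $w_j(t)$ converge to $\mu_t$, where $\{\mu_t\}_{t\in\R}$ is an integral Brakke flow.
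\item[(b)] For every $t$, $w_j(t)$ converges in $L^1$ to a function $\chi_t$ with values $\pm1$, and $\chi_t$ is $L^1$-continuous in $t$. For almost every $t$, the density of $\mu_t$ is almost everywhere odd on the reduced boundary of $\{\chi_t=1\}$, and almost everywhere even elsewhere.
\item[(c)] The subsequential limits of $\mu_t$ are hypersurfaces congruent to $T$ as $t\to-\infty$, and equators as $t\to+\infty$. They have multiplicity one, and the convergence is smooth.
\end{enumerate}
\end{thm*}

We call such a pair $(\mu,\chi)$ a \emph{limit flow}. Its mass is nonincreasing and at least $A$. Suppose that on some time interval $\mu_t$ is a smooth connected hypersurface of multiplicity one. Then, by (b), $\{\chi_t=1\}$ is one of its two sides.

Theorem \ref{mcf} does not follow directly from the Main Theorem, because the interface could drift among equators on a time scale that diverges as $\e\downarrow0$. We will instead prescribe the center of mass at a finite time, and use the next lemma.

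\begin{lem}\label{drift}
For each $\rho\in(0,1/2)$ there is $\eta>0$ with the following property. Suppose a limit flow has mass less than $A+\eta$ at time $t_0$. Then for $t\geq t_0+1$ it is smooth, the vector $e(t)=m(\chi_t)/|m(\chi_t)|$ is defined, and $\mu_t$ is $\rho$-close in $C^2$ to the equator $\partial H_{e(t)}$. Moreover,
\[|e(t')-e(t)|\leq2\rho\qquad\text{for }t'\geq t\geq t_0+1.\]
\end{lem}

\begin{proof}
Consider integral Brakke flows on $[-1,1]$ with mass in $[A,A+\eta]$. As $\eta\to0$, they subconverge to an integral Brakke flow of constant mass $A$ \cite{IlmanenER}. This limit is a stationary integral varifold of mass $A$. By the monotonicity formula for the cone over it, it is an equator of multiplicity one. By Brakke's regularity theorem \cite{Brakke,IlmanenER}, the convergence is smooth near time $0$. Thus, for small $\eta$ and all $t\geq t_0+1$, the set $\{\chi_t=1\}$ is as close as we like in $C^2$ to a hemisphere. The center of this hemisphere is then close to $e(t)$.

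If $e\cdot\nu=\rho$, the equator $\partial H_e$ crosses $\partial H_\nu$ at a fixed angle, which is neither zero nor a right angle. In $H_\nu$, its mirror image lies strictly inside $H_e$. These properties are stable under $C^1$ perturbations. So for small $\eta$, the function $\chi_t$ is $\nu$-polarized whenever $e(t)\cdot\nu=\rho$.

Smooth embedded mean curvature flow preserves this inequality. This is Alexandrov's reflection principle, which follows from the maximum principle and the Hopf lemma (see \cite{ChowGulliver}, and \cite{BIS} for the sphere). By \eqref{center}, $e(t')\cdot\nu\geq0$ for all these $\nu$ and all $t'\geq t$. So the angle between $e(t)$ and $e(t')$ is at most $\arcsin\rho\leq2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mcf}]
We first show that every limit flow converges to $T$ itself as $t\to-\infty$. Let $T'$ be a subsequential backward limit, and let $\chi'$ be the corresponding limit of $\chi_t$. The sides of a Clifford hypersurface are invariant under the antipodal map, so $m(\chi')=0$.

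Let $\nu$ be a unit vector in $\R^{p+1}\times\{0\}$ or $\{0\}\times\R^{q+1}$. We only use limit flows built from the orbits $w_\xi$ of Theorem \ref{moduli}, and from now on we restrict to these. By Lemma \ref{alltime}, each $w_j$ is either $\nu$-polarized for all times or $(-\nu)$-polarized for all times. The same then holds for $\chi_t$, and hence $\chi'$ is $\nu$- or $(-\nu)$-polarized. By \eqref{center} and $m(\chi')=0$, we get $D_\nu\chi'=0$. So $T'$ is invariant under $\mathrm O(p+1)\times\mathrm O(q+1)$, and is therefore an orbit of this group. The only orbit that is a minimal hypersurface is $T$.

Next, let $S=\partial H_e$, and fix an integer $k\geq1$. For small $\e$, normalize the flows $w_\xi$ leaving $u_\e$. The time shift is continuous in $\xi$, because the energy decreases strictly. By Theorem \ref{family}(ii), Lemma \ref{alltime} and \eqref{center}, for each $\xi$ there is a $\nu$ such that $\xi\cdot\nu>0$ and $m(w_\xi(k))\cdot\nu>0$. As in the proof of the Main Theorem, some $\xi$ makes $m(w_\xi(k))$ a positive multiple of $e$. Letting $\e\downarrow0$, we obtain a limit flow $(\mu^k,\chi^k)$ with
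\[m(\chi^k_k)\in[0,\infty)\,e.\]

For each $k$, choose one of the approximating flows, with $\e<1/k$, so close to its limit that the following holds at all integer times $|t|\leq k$. It is within $1/k$ of $\chi^k_t$ in $L^1$, and its energy is within $1/k$ of the mass of $\mu^k_t$. Let $(\mu,\chi)$ be a limit flow of this diagonal sequence. Along a subsequence of $k$, at each integer time, $\chi^k_t\to\chi_t$ in $L^1$ and the masses converge.

Fix $\rho$, and let $\eta$ be given by Lemma \ref{drift}. By (c), there is an integer $t_0$ at which $\mu$ has mass less than $A+\eta$. The same holds for $\mu^k$ when $k$ is large. Write $e^k(t)$ and $e(t)$ for the vectors of Lemma \ref{drift} associated with $\mu^k$ and $\mu$. For an integer $t\geq t_0+1$ and large $k$, we have $e^k(k)=e$, and hence $|e^k(t)-e|\leq2\rho$. Letting $k\to\infty$ gives $|e(t)-e|\leq2\rho$.

Since $\rho$ is arbitrary, Lemma \ref{drift} shows that $e(t)\to e$ and that $\mu_t$ converges to $S$ as $t\to+\infty$. The flow $\mu$ therefore has all the required properties.
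\end{proof}

\begin{thebibliography}{99}

\bibitem{Brakke} K. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem{BO} H. Brezis and L. Oswald, \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. 10 (1986).

\bibitem{BIS} P. Bryan, M. N. Ivaki and J. Scheuer, \emph{On the classification of ancient solutions to curvature flows on the sphere}, arXiv:1604.01694.

\bibitem{CajuGaspar} R. Caju and P. Gaspar, \emph{Solutions of the Allen--Cahn equation on closed manifolds in the presence of symmetry}, arXiv:1906.05938.

\bibitem{CGGM} R. Caju, P. Gaspar, M. A. M. Guaraco and H. Matthiesen, \emph{Ground states of semilinear elliptic equations}, arXiv:2006.10607.

\bibitem{Chen24} J. Chen, \emph{Symmetric mean curvature flow on the $n$-sphere}, arXiv:2304.12282.

\bibitem{Chen26} J. Chen, \emph{Allen--Cahn and mean curvature flows from Clifford hypersurfaces to equators}, arXiv:2610.20453.

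\bibitem{CG23} J. Chen and P. Gaspar, \emph{Mean curvature flow and low energy solutions of the parabolic Allen--Cahn equation on the three-sphere}, arXiv:2107.09140.

\bibitem{CG25} J. Chen and P. Gaspar, \emph{Morse theory for the Allen--Cahn functional}, arXiv:2310.17096.

\bibitem{Cheng} S.-Y. Cheng, \emph{Eigenfunctions and nodal sets}, Comment. Math. Helv. 51 (1976).

\bibitem{CM} O. Chodosh and C. Mantoulidis, \emph{Minimal surfaces and the Allen--Cahn equation on 3-manifolds: index, multiplicity, and curvature estimates}, Ann. of Math. 191 (2020).

\bibitem{ChoiM} K. Choi and C. Mantoulidis, \emph{Ancient gradient flows of elliptic functionals and Morse index}, Amer. J. Math. 144 (2022).

\bibitem{ChowGulliver} B. Chow and R. Gulliver, \emph{Aleksandrov reflection and geometric evolution of hypersurfaces}, Comm. Anal. Geom. 9 (2001).

\bibitem{Henry} D. Henry, \emph{Geometric theory of semilinear parabolic equations}, Lecture Notes in Math. 840, Springer, 1981.

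\bibitem{Hersch} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris 270 (1970).

\bibitem{H} F. Hiesmayr, \emph{Rigidity of low index solutions on $S^3$ via a Frankel theorem for the Allen--Cahn equation}, arXiv:2007.08701.

\bibitem{Ilmanen} T. Ilmanen, \emph{Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature}, J. Differential Geom. 38 (1993).

\bibitem{IlmanenER} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. 108 (1994).

\bibitem{Lawson} H. B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. 92 (1970).

\bibitem{MN} F. C. Marques and A. Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. 179 (2014).

\bibitem{OAI} OpenAI, \emph{The Solomon--Yau least-volume theorem}, preprint, September 2026, github.com/openai/math.

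\bibitem{PW} F. Pacella and T. Weth, \emph{Symmetry of solutions to semilinear elliptic equations via Morse index}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem{SW} A. Salda\~na and T. Weth, \emph{Asymptotic axial symmetry of solutions of parabolic equations in bounded radial domains}, arXiv:1110.1543.

\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

\bibitem{Simons} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968).

\bibitem{TT} K. Takasao and Y. Tonegawa, \emph{Existence and regularity of mean curvature flow with transport term in higher dimensions}, Math. Ann. 364 (2016).

\bibitem{Tonegawa} Y. Tonegawa, \emph{Integrality of varifolds in the singular limit of reaction-diffusion equations}, Hiroshima Math. J. 33 (2003).

\bibitem{Xin} Y. L. Xin, \emph{Some results on stable harmonic maps}, Duke Math. J. 47 (1980).

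\end{thebibliography}

\end{document}
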